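# Critical models from Baxterised planar algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A unitary solution of the Yang–Baxter equation in a planar algebra defines a quantum chain. We prove that this chain is critical whenever the solution traces out a curve of finite length, as all rational and hyperbolic solutions do. At low temperature $T$, the entropy exceeds its zero-temperature value by at least a constant times $T$, which is the order predicted by conformal field theory. Moreover, the chain has no gapped ground state, except possibly for simultaneous eigenstates of all its local terms. The proof uses no Bethe ansatz, quantum group or positivity of Boltzmann weights, and it applies to every unshaded subfactor planar algebra and every spin chain. For the Liu planar algebras and the finite-depth Birman–Wenzl–Murakami planar algebras, the exception does not occur, and the gap of the open chain closes at least as a power of its length.

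## 1 Introduction

Jones' "royal road" from subfactors to conformal field theory [Jo17] begins with a lattice model that must be both built from the subfactor and critical. Poncini and Rasmussen [PR23] addressed the first requirement for singly generated planar algebras, by determining which of them carry solutions of the Yang–Baxter equation. This paper is about the second requirement. Integrability alone does not imply criticality, but exactly solved examples suggest that rational and hyperbolic solutions are always critical. We prove a model-independent form of this rule.

Let $(A_n)_{n\in\mathbb N_0}$ be an unshaded subfactor planar algebra [Jo99], or let $A_n=\mathrm{End}(V^{\otimes n})$ for a finite-dimensional Hilbert space $V$. Write $\mathrm{tr}$ for the normalised trace, and $a_j$ for the copy of $a\in A_2$ on strands $j,j+1$. A *unitary Baxterisation* is a smooth family of unitaries $R(t)\in A_2$, $t\in\mathbb R$, such that $R(0)=1$ and
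$$R_1(s)R_2(s+t)R_1(t)=R_2(t)R_1(s+t)R_2(s).\tag{1.1}$$
Put $k(t)=-\mathrm iR(t)^{-1}R'(t)$. After multiplying $R$ by a phase, we may and do assume that $\mathrm{tr}\,k(t)=0$. The *Hamiltonian* and the *length* of $R$ are
$$H_N=\sum_{j=1}^{N-1}h_j,\quad h=k(0),\qquad\qquad \ell=\int_0^\infty\|k(t)\|\,dt .$$
The length is finite if $R(t)$ is proportional to a rational function of $t$ or of $\mathrm e^{at}$, $a>0$ (Lemma 2.2). Replacing $R(t)$ by $R(-t)$ reverses the sign of $h$ and preserves $\ell$, so our results cover both signs.

Let $E_0$ be the ground-state energy per site, and set
$$f(\beta)=\lim_{N\to\infty}\frac1N\log\mathrm{tr}\,\mathrm e^{-\beta(H_N-NE_0)},\qquad \sigma=-f(\infty).$$
The function $f$ is convex and nonincreasing, and $\sigma$ is the entropy per site lost in cooling from infinite to zero temperature. In a subfactor planar algebra, $\sigma>0$ unless $R$ is constant (Lemma 4.2).

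**Theorem 1.1.** *Let $R$ be a unitary Baxterisation with $\ell<\infty$ and $\sigma>0$. Then*
$$f(\beta)-f(\infty)\ \ge\ \frac{\sigma^2}{24\,\|h\|\,\ell\,\beta+2\sigma}\qquad\text{for all }\beta\ge0 .$$

The entropy at temperature $1/\beta$ exceeds its zero-temperature value by $f(\beta)-f(\infty)-\beta f'(\beta)$, so it obeys the same bound. Conformal field theory predicts $f(\beta)-f(\infty)\sim\pi c/(6v_s\beta)$, where $c$ is the central charge and $v_s$ the speed of sound [Af86, BCN86]. In this thermodynamic sense, Theorem 1.1 says that the central charge is positive. The order $1/\beta$ is attained by the XX chain. The hypothesis on $\ell$ cannot be dropped: the Ising interaction $h=\sigma^z\otimes\sigma^z$ has the periodic Baxterisation $\mathrm e^{\mathrm ith}$, and there $f(\beta)-f(\infty)$ decays exponentially.

If $\ell<\infty$, then the *braid limits* $b_\pm=\lim_{t\to\pm\infty}R(t)$ exist. We call $y\in A_2$ *transparent* if $b_1b_2y_1=y_2b_1b_2$ for $b=b_+$ or for $b=b_-$. The element $h$ is always transparent. A ground state of the infinite chain is *gapped* if zero is a simple, isolated eigenvalue of the Hamiltonian in its GNS representation. This definition allows broken symmetry and does not assume translation invariance.

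**Theorem 1.2.** *Let $R$ be a unitary Baxterisation with $\ell<\infty$.*

*(i) The GNS vector of a gapped ground state is an eigenvector of $y_j$ for every transparent $y$ and every $j\in\mathbb Z$. In particular, there is no gapped ground state if these $y_j$ generate an algebra without one-dimensional representations.*

*(ii) Suppose some $A_L$ has no one-dimensional representation. Then there are $c,C>0$ such that, for $N\ge L$ and in every $*$-representation of $A_N$, the two lowest eigenvalues of $H_N$ differ by at most $C\big(\|k(c\log N)\|+N^{-1}\big)$.*

**Corollary 1.3.** *Consider a singly generated Liu subfactor planar algebra, or a singly generated Birman–Wenzl–Murakami (BMW) subfactor planar algebra of finite depth with unimodular parameters. For each of the Baxterisations in Section 6, and for either sign of the Hamiltonian, $\liminf_{\beta\to\infty}\beta(f(\beta)-f(\infty))>0$. There is no gapped ground state, and the gap of $H_N$ is $O(N^{-a})$ for some $a>0$.*

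Criticality has been derived for many individual chains by Bethe-ansatz methods, generally under hypotheses on the Bethe roots; see [Ba83, BR89], and [F+07, BCL26] for anyonic chains. The rigorous results of this kind known to us concern particular families, notably the six-vertex and random-cluster models [DST17, D+22, FGK23]. Theorems of Lieb–Schultz–Mattis type [LSM61, AL86] are general, but they require an anomalous symmetry and leave room for gapped phases that break it. Recent structural work derives the conserved charges [Ho25] and the Yang–Baxter equation [SSI26] from Reshetikhin's condition; it does not concern the low-energy spectrum. We know of no earlier theorem that deduces criticality from the shape of the $R$-operator alone.

Our starting point is the lattice boost $\sum_jjh_j$, which generates Baxter's corner transfer matrix and shifts the spectral parameter [Bx82, Te82, Th86]. It carries $h$ to a density $\eta(t)$ of norm $\|k(t)\|$. When $\ell<\infty$, the integral $\Pi=\int_0^\infty\eta(t)\,dt$ converges and plays the role of a momentum density. We show that every translation-invariant ground state minimises $\Pi$, and that adding $\Pi$ to the Hamiltonian forces an energy current of order $\beta^{-2}$. Since energy travels at bounded speed, there must be enough thermal excitations to carry this current.

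The paper is organised as follows. Section 2 sets up the chains and the local identities. Section 3 constructs $\eta(t)$ and proves two inequalities for translation-invariant states. Theorems 1.1 and 1.2 are proved in Sections 4 and 5, and Corollary 1.3 in Section 6. Section 7 contains concluding remarks, and Appendix A the propagation bounds.

Throughout, $\mathrm i$ is the imaginary unit and $\|\cdot\|$ the operator norm.

## 2 Planar algebras and chains

### 2.1 Chains

To each interval $I\subset\mathbb Z$ with $n$ points, we assign a copy $A_I$ of $A_n$, the inclusions being given by adding through-strings. Elements of these algebras are *local*. Let $\mathfrak A$ be the norm closure of their union, with half-line subalgebras $\mathfrak A_{\le j}$ and $\mathfrak A_{\ge j}$. For any $a\in\mathfrak A$, we write $a_j$ for its translate by $j-1$ sites. Let $\delta$ be the loop weight, with $\delta=\dim V$ for a spin chain. We use the following standard properties.

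- **(C1)** Each $A_I$ is a finite-dimensional $C^*$-algebra, and the algebras of disjoint intervals commute.
- **(C2)** The trace is a faithful translation-invariant state, and $\mathrm{tr}(ab)=\mathrm{tr}(a)\,\mathrm{tr}(b)$ if $a$ and $b$ belong to disjoint intervals.
- **(C3)** A nonzero projection in $A_n$ has trace at least $\delta^{-n}$.

A state on $A_I$ has a density with respect to $\mathrm{tr}$. By multiplying densities and taking weak$^*$ limits, any given states on disjoint intervals or half-lines can be *glued* into a state on $\mathfrak A$.

Let $\mathcal S$ be the set of translation-invariant states. If $\psi_N$ are arbitrary states and $g\ge0$ is continuous on $[0,x_*]$, then every weak$^*$ limit point of
$$a\mapsto\frac1N\sum_{0\le j\le x_*N}g(j/N)\,\psi_N(a_j)\tag{2.1}$$
is $\int g$ times an element of $\mathcal S$.

We have $E_0=\min_{\psi\in\mathcal S}\psi(h)$ and
$$\sum_{j=1}^nh_j\ \ge\ nE_0-2\|h\|.\tag{2.2}$$
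Indeed, gluing translates of a lowest-energy state on $A_{[1,n+1]}$ and averaging proves (2.2) with $E_0$ replaced by this minimum. Conversely, the lowest eigenvalue of the sum is at most $n\psi(h)$ for every $\psi\in\mathcal S$. We let $\mathcal G=\{\omega\in\mathcal S:\omega(h)=E_0\}$.

### 2.2 Local identities

Setting $s=-t$ in (1.1), and doing the same with $t$ reversed, shows that $c=R(-t)R(t)$ satisfies $c_1=c_3$. By (C2), $c$ is a scalar, and $\mathrm{tr}\,k=0$ then gives $c=1$. Hence
$$R(-t)=R(t)^{-1},\qquad k(-t)=R(t)k(t)R(t)^{-1},\qquad k'(0)=0 .$$
Differentiating (1.1) with respect to $t$ at $t=0$ gives Sutherland's equation [Su70],
$$(R_1R_2)^{-1}h_2\,R_1R_2=h_1+k_2-R_2^{-1}k_1R_2,\tag{2.3}$$
where $R$ and $k$ all have the same argument. Its second-order term at the origin is Reshetikhin's condition,
$$[h_1+h_2,[h_1,h_2]]=k_1''(0)-k_2''(0).$$

Let $\alpha_s$ be the time evolution of the infinite chain (see Appendix A). Its generator is $D=\sum_j\mathrm i[h_j,\cdot\,]$, and the *energy current* is $J_j=\mathrm i[h_{j-1},h_j]$.

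**Lemma 2.1.** *There is a local element $C$ such that*
$$D(h_j)=J_j-J_{j+1},\qquad D(J_j)=C_j-C_{j+1}.\tag{2.4}$$

*Proof.* The first relation is immediate. For the second, $[h_1,h_3]=0$ gives
$$D(J_2)=-[h_1+h_2,[h_1,h_2]]-[h_0,[h_1,h_2]]+[h_1,[h_2,h_3]].$$
Now apply Reshetikhin's condition. ∎

**Lemma 2.2.** *Suppose $R(t)$ is proportional to $M(z)$, where $M$ is rational and $z=t$ or $z=\mathrm e^{at}$ with $a>0$. Then, as $t\to\infty$, $k(t)=O(t^{-2})$ or $k(t)=O(\mathrm e^{-at})$, respectively.*

*Proof.* Write $M(z)=z^n(M_0+O(z^{-1}))$ with $M_0\ne0$. Since $M(z)/\|M(z)\|$ is unitary for large real $z$, the element $M_0$ is invertible. Thus $M^{-1}dM/dz=n/z+O(z^{-2})$. Finally, $k$ is the traceless part of $-\mathrm iM^{-1}dM/dt$. ∎

If $\ell<\infty$, then $\|k(t)\|\to0$ along sequences tending to $+\infty$ and to $-\infty$. Taking these limits in (2.3) shows that $h$ is transparent. Both theorems are trivial or vacuous for $h=0$, so their proofs assume $h\neq0$.

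## 3 Boosted energy densities

### 3.1 Rows of $R$-operators

For $a\le j\le n$, introduce
$$U_{a,n}(t)=R_a(t)R_{a+1}(t)\cdots R_n(t),\qquad \eta_j^{(n)}(t)=U_{j+1,n}^{-1}\,k_j\,U_{j+1,n},$$
with $U_{n+1,n}=1$. Then $-\mathrm iU_{a,n}^{-1}U_{a,n}'=\sum_{j=a}^n\eta^{(n)}_j$, and (2.3) gives
$$U_{a,n}^{-1}h_{j+1}U_{a,n}=h_j+\eta^{(n)}_{j+1}-\eta^{(n)}_j,\qquad a\le j<n.\tag{3.1}$$
Summing over $j$, we obtain
$$\Big\|U_{a,n}\Big(\sum_{j=a}^{n-1}h_j\Big)U_{a,n}^{-1}-\sum_{j=a+1}^{n}h_j\Big\|\le2\|k(t)\|.\tag{3.2}$$

The next lemma is an exact finite-volume version of the familiar heuristic that a half-row is a ratio of corner transfer matrices [JM95]. Let $K_{a,n}=\sum_{j=a}^{n-1}(j-a+1)h_j$.

**Lemma 3.1.** *We have $U_{a,n}(t)=\mathrm e^{-\mathrm itK_{a+1,n+1}}V(t)$, where $V(0)=1$ and*
$$V'(t)=\mathrm iV(t)\big(K_{a,n}+(n-a+1)k_n(t)\big).$$

*Proof.* Write $U=U_{a,n}$. Multiplying (3.1) by $j-a+1$ and summing gives
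$$U^{-1}K_{a+1,n+1}U=K_{a,n}+(n-a+1)k_n+\mathrm iU^{-1}U',$$
which is the stated differential equation. ∎

In the language of Appendix A, and for $a\geq1$, the unitary $U_{a,n}(t)$ is thus an evolution of duration $2|t|$. Its terms on the bonds $j<n$ are independent of $n$ and have norm at most $j\|h\|$. By Lemma A.2, for each local $O$, the elements $U_{a,n}^{-1}OU_{a,n}$ converge exponentially fast as $n\to\infty$, uniformly for bounded $t$. By translation, this holds for every $a$.

We can therefore define
$$\eta_j(t)=\lim_{n\to\infty}\eta^{(n)}_j(t),\qquad \gamma_t(O)=\lim_{n\to\infty}U_{a,n}^{-1}OU_{a,n}\quad\text{for local }O\in\mathfrak A_{\ge a+1}.$$
The second limit does not depend on the choice of $a$. It extends to a unital $*$-endomorphism of $\mathfrak A$ that commutes with translations and has an exact one-sided light cone:
$$\gamma_t(\mathfrak A_{\ge j+1})\subset\mathfrak A_{\ge j}.\tag{3.3}$$
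The element $\eta(t)=\eta_1(t)$ is self-adjoint, and
$$\eta(0)=h,\qquad \eta_j(t)\in\mathfrak A_{\ge j},\qquad \|\eta(t)\|=\|k(t)\|,\qquad \mathrm{tr}\,\eta(t)=0.$$
It is also *localised*, meaning that its distance from $A_{[-r,r]}$ decays exponentially in $r$. The same holds for $\eta_1^{(n)}(t)$, uniformly in $n$ and for bounded $t$.

**Lemma 3.2.** *The map $t\mapsto\eta(t)$ is continuously differentiable, and the following hold for all $t\in\mathbb R$ and $\psi\in\mathcal S$.*

*(i) $\gamma_t(h_{j+1})=h_j+\eta_{j+1}(t)-\eta_j(t)$.*

*(ii) $\sum_l\mathrm i[\eta_l(t),h_j]=I_j(t)-I_{j+1}(t)$, where $I(t)\in\mathfrak A$ is continuous in $t$ and $\psi(I(t))=\psi(\eta'(t))$.*

*(iii) $\psi(\gamma_t(\eta(t)))=\psi(\eta(t))$.*

*Proof.* We have
$$\frac{d}{dt}\eta_1^{(n)}=U_{2,n}^{-1}k_1'U_{2,n}+\sum_{l=2}^n\mathrm i[\eta_1^{(n)},\eta^{(n)}_l].$$
The $l$th commutator is exponentially small in $l$, uniformly in $n$. The derivatives therefore converge, locally uniformly in $t$, which proves differentiability. Part (i) is the limit of (3.1).

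For (ii), differentiate (3.1), and let $n\to\infty$ and $a\to-\infty$. This gives
$$-\sum_l\mathrm i[\eta_l,\,h_j+\eta_{j+1}-\eta_j]=\eta'_{j+1}-\eta'_j ,$$
so we may take $I_j=\eta_j'+\sum_l\mathrm i[\eta_l,\eta_j]$. The sum has zero expectation in $\psi$, because the terms $l=j+r$ and $l=j-r$ cancel by translation invariance.

For (iii), let
$$Z(s,t)=U_{2,n+1}(s)U_{1,n}(t)=\prod_{j=1}^nR_{j+1}(s)R_j(t).$$
Repeated use of (1.1) gives $R_1(s-t)Z(s,t)=Z(t,s)R_{n+1}(s-t)$. Differentiating in $s$ at $s=t$, we find
$$Z^{-1}h_1Z+\sum_{j=2}^{n+1}U_{1,n}^{-1}\,\eta_j^{(n+1)}\,U_{1,n}=\sum_{j=1}^n\eta_j^{(n)}+h_{n+1}.$$
As $n-j\to\infty$, the summands on the left and right approach $\gamma_t(\eta_j)$ and $\eta_j$ in norm. Apply $\psi$, divide by $n$, and let $n\to\infty$. ∎

### 3.2 Two inequalities

The light cone (3.3) implies that the ground states of $h$ are also ground states of all the boosted densities.

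**Proposition 3.3.** *For all $t\in\mathbb R$, $\psi\in\mathcal S$ and $\omega\in\mathcal G$, we have $\psi(\eta(t))\ge\omega(\eta(t))$.*

*Proof.* Write $\gamma=\gamma_t$ and $d=\eta(t)-h$. Lemma 3.2(i) reads $\gamma(h_{j+1})=h_{j+1}+d_{j+1}-d_j$. Hence, for $E=\sum_{j=1-M}^nh_j$,
$$\gamma^n(E)=E+\sum_{m=0}^{n-1}\gamma^m(d_n-d_{-M}).$$
By Lemma 3.2(i) and (iii), we have $\psi(\gamma^m(d))=\psi(d)$ for all $m$, and likewise for $\omega$.

Let $\rho$ be obtained by gluing $\omega$ on $\mathfrak A_{\le0}$ to $\psi$ on $\mathfrak A_{\ge1}$. For $m<n$, (3.3) gives $\gamma^m(d_n)\in\mathfrak A_{\ge1}$, so $\rho(\gamma^m(d_n))=\psi(d)$ exactly. For fixed $m$, we have $\rho(\gamma^m(d_{-M}))\to\omega(d)$ as $M\to\infty$. Furthermore,
$$\rho(E)\le ME_0+n\psi(h)+2\|h\|,\qquad \rho(\gamma^n(E))\ge(M+n)E_0-2\|h\|,$$
the second inequality following from (2.2). Letting $M\to\infty$ yields
$$nE_0-4\|h\|\le n\big(\psi(h)+\psi(d)-\omega(d)\big)=n\big(\psi(\eta(t))-\omega(\eta(t))+E_0\big).$$
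Divide by $n$ and let $n\to\infty$. ∎

The second inequality says that a current requires energy above the ground state. From now on, $v=6\|h\|$.

**Proposition 3.4.** *For all $\psi\in\mathcal S$, we have $|\psi(J)|\le v\,(\psi(h)-E_0)$.*

*Proof.* Let $\alpha^{<n}_s$ be the time evolution generated by the $h_j$ with $j<n$, and put $E=\sum_{j=1}^{n-1}h_j$. Then $\frac{d}{ds}\alpha^{<n}_s(E)=\alpha^{<n}_s(J_1)$. For $|s|\le n/v$, Lemma A.1 gives
$$\|\alpha^{<n}_s(J_1)-\alpha_s(J_1)\|\le\|J\|\Big(\frac{\mathrm e\,n}{3(n-1)}\Big)^{n-1},$$
which is exponentially small in $n$. By (2.4), $\psi(\alpha_s(J_1))=\psi(J)$. Integrating up to $s=\pm n/v$ and using (2.2), we obtain
$$(n-1)E_0-2\|h\|\le\psi(\alpha^{<n}_s(E))=(n-1)\psi(h)\pm\frac nv\,\psi(J)+o(1).$$
Divide by $n$ and let $n\to\infty$. ∎

## 4 Low-temperature thermodynamics

### 4.1 Pressure

On self-adjoint elements of $\mathfrak A$, the map $Y\mapsto\log\mathrm{tr}\,\mathrm e^{-Y}$ is convex, decreasing and $1$-Lipschitz. Its derivative in the direction $Y'$ is $-\langle Y'\rangle$, where $\langle\cdot\rangle$ is the Gibbs state of $Y$. These finite-dimensional facts extend to $\mathfrak A$ by continuity.

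**Lemma 4.1.** *For self-adjoint $a\in\mathfrak A$, the limit $\mathsf P(a)=\lim_NN^{-1}\log\mathrm{tr}\exp(-\sum_{j=1}^Na_j)$ exists, and $\mathsf P$ is convex and $1$-Lipschitz. If $a(x)$ is self-adjoint and norm-continuous on $[0,x_*]$, then*
$$\frac1N\log\mathrm{tr}\exp\Big(-\sum_{0\le j\le x_*N}a(j/N)_j\Big)\longrightarrow\int_0^{x_*}\mathsf P(a(x))\,dx .$$

*Proof.* By the Lipschitz property, we may assume that $a(x)$ is piecewise constant with local values. Cut the chain into blocks of length $n$ and delete the terms that cross a cut. This changes the left-hand side by $O(1/n)$, and the trace then factorises by (C2). Letting $N\to\infty$ and then $n\to\infty$ proves both the existence of $\mathsf P$ and the formula. ∎

Thus $f(\beta)=\mathsf P(\beta h)+\beta E_0$. It is nonincreasing by (2.2), and $f\ge-\log\delta$ by (C3). In particular, $0\le\sigma\le\log\delta$.

**Lemma 4.2.** *If $E_0<0$, then $\sigma>0$. In a subfactor planar algebra, $E_0<0$ unless $R$ is constant.*

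*Proof.* Splitting the bonds into even and odd ones, convexity gives $\mathsf P(\beta h)\le\frac12\log\mathrm{tr}\,\mathrm e^{-2\beta h}=O(\beta^2)$. So $f(\beta)<0$ for small $\beta>0$ if $E_0<0$.

In a subfactor planar algebra, $\dim A_1=1$, so $\mathrm{tr}(a_1a'_2)=\mathrm{tr}(a)\,\mathrm{tr}(a')$ for $a,a'\in A_2$. If $h=0$, then (2.3) gives $k_1=R_2k_2R_2^{-1}$, whence $\mathrm{tr}(k^2)=0$ and $R$ is constant. If $h\ne0$, glue the states with densities $1-rh_{3j}$, $j\in\mathbb Z$, for small $r>0$. The resulting energy per site is $-r\,\mathrm{tr}(h^2)/3<0$. ∎

### 4.2 A virial inequality

Fix $\lambda>0$. For $T>0$, put
$$\Pi_T=\int_0^T\eta(t)\,dt,\qquad F_T(x)=\mathsf P(xh+\lambda\Pi_T)+xE_0 .$$
The function $F_T$ is convex and nonincreasing. Let $\mathcal E$ be minus its right derivative. The following argument is related to the proof that energy currents vanish in equilibrium [KSp19], and to the theory of free-energy fluxes [DD21].

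**Proposition 4.3.** *For all $X>0$,*
$$(vX^2+\lambda X)\,\mathcal E(X)\ \ge\ \lambda\big(F_T(0)-F_T(X)\big)-2\lambda X\|k(T)\| .$$

*Proof.* Fix $x_*>X$, and let $\langle\cdot\rangle_N$ be the Gibbs state of
$$Y_N=\sum_{0\le j\le x_*N}\Big(\frac jN\,h_j+\lambda(\Pi_T)_j\Big).$$
Pass to a subsequence along which
$$\Phi(g,a)=\lim_N\frac1N\sum_{0\le j\le x_*N}g(j/N)\langle a_j\rangle_N$$
exists for all $g\in C[0,x_*]$ and $a\in\mathfrak A$. For $g\ge0$, the functional $\Phi(g,\cdot)$ is $\int g$ times an element of $\mathcal S$, by (2.1).

We first identify the energy profile. Add $s\sum_jg(j/N)(h_j-E_0)$ to $Y_N$. By Lemma 4.1, the resulting convex functions $N^{-1}\log\mathrm{tr}\exp(-\,\cdot\,)$ of $s$ converge to $\int F_T(x+sg(x))\,dx$ plus a constant. This limit is differentiable at $s=0$, since $F_T$ is Lipschitz and differentiable almost everywhere. The derivatives at $s=0$ therefore converge, and
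$$\Phi(g,h-E_0)=\int g\,\mathcal E\,dx .\tag{4.1}$$
Applying Proposition 3.4 to the positive and negative parts of $g$ gives
$$|\Phi(g,J)|\le v\int|g|\,\mathcal E\,dx.\tag{4.2}$$

Now let $\varphi$ be smooth with compact support in $(0,x_*)$, and put $B_N=\sum_j\varphi(j/N)h_j$. Since the Gibbs density commutes with $Y_N$, we have $\langle[Y_N,B_N]\rangle_N=0$. To compute the commutator, use
$$\sum_ll\,\mathrm i[h_l,h_j]=(j-1)J_j-(j+1)J_{j+1}$$
together with Lemma 3.2(ii), and sum by parts. The result is
$$\mathrm i[Y_N,B_N]=\frac1N\sum_j\Big((x\varphi'-\varphi)(j/N)\,J_j+\lambda\varphi'(j/N)\int_0^TI_j(t)\,dt\Big)+o(1)$$
in norm. Here the ends of the chain contribute an exponentially small error, because $\Pi_T$ is localised. On $\mathcal S$, the element $\int_0^TI(t)\,dt$ has the same expectations as $\eta(T)-h$. Hence
$$\lambda\,\Phi(\varphi',h)=\Phi(x\varphi'-\varphi,J)+\lambda\,\Phi(\varphi',\eta(T)).$$
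Using (4.1), (4.2) and $\int\varphi'=0$, we conclude that
$$\lambda\int\varphi'\mathcal E\,dx\le v\int|x\varphi'-\varphi|\,\mathcal E\,dx+\lambda\|k(T)\|\int|\varphi'|\,dx .\tag{4.3}$$

Since $\mathcal E$ is bounded, approximating $\varphi'$ in $L^1$ extends (4.3) to Lipschitz functions vanishing at $0$ and $x_*$. Take $\varphi(x)=x$ on $[0,X]$, let it decrease linearly to zero on $[X,X+r]$, and let it vanish thereafter. Then $\int|\varphi'|=2X$. The function $|x\varphi'-\varphi|$ equals $X(X+r)/r$ on $(X,X+r)$ and vanishes elsewhere. As $r\to0$, (4.3) becomes
$$\lambda\int_0^X\mathcal E\,dx-\lambda X\mathcal E(X)\le vX^2\mathcal E(X)+2\lambda X\|k(T)\| ,$$
which is the claim. ∎

### 4.3 Proof of Theorem 1.1

Since $\ell<\infty$, the elements $\Pi_T$ converge in norm to a traceless $\Pi$ with $\|\Pi\|\le\ell$. The functions $F_T$ converge uniformly to
$$F(x)=\mathsf P(xh+\lambda\Pi)+xE_0 .$$
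By convexity, their derivatives converge wherever $F$ is differentiable.

Let $T\to\infty$ along a sequence with $\|k(T)\|\to0$, and put $G(x)=F(0)-F(x)$. Proposition 4.3 gives
$$x(vx+\lambda)\,G'(x)\ge\lambda G(x)\qquad\text{for almost all }x>0.$$
Equivalently, $(v+\lambda/x)G(x)$ is nondecreasing. Comparing its value at $\beta>0$ with its limit at infinity yields
$$F(\beta)-F(\infty)\ \ge\ \frac{\lambda\,(F(0)-F(\infty))}{v\beta+\lambda}.\tag{4.4}$$

It remains to compare $F$ with $f$. Let $\pi_0=\min_{\psi\in\mathcal S}\psi(\Pi)$. By Proposition 3.3, $\omega(\Pi)=\pi_0$ for *every* $\omega\in\mathcal G$. Applying (2.1) to minimising states shows that $\sum_{j=1}^N\Pi_j\ge N\pi_0-o(N)$. Hence
$$F(x)\le f(x)-\lambda\pi_0 .\tag{4.5}$$

For the opposite bound, let $\psi_x\in\mathcal S$ be a limit point of the spatially averaged Gibbs states of $x\sum_{j=1}^Nh_j$. Convexity gives $\mathsf P(xh+a)\ge\mathsf P(xh)-\psi_x(a)$ for every self-adjoint $a$. The choice $a=-xh$ gives $\psi_x(h)-E_0\le\sigma/x$. All limit points of $\psi_x$ as $x\to\infty$ therefore lie in $\mathcal G$, and so $\psi_x(\Pi)\to\pi_0$. The choice $a=\lambda\Pi$ gives $F(x)\ge f(x)-\lambda\psi_x(\Pi)$. Together with (4.5), this shows that
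$$F(\infty)=f(\infty)-\lambda\pi_0 .$$

Consequently, $F(\beta)-F(\infty)\le f(\beta)-f(\infty)$. By Jensen's inequality, $F(0)\ge-\lambda\,\mathrm{tr}\,\Pi=0$, so
$$F(0)-F(\infty)\ge\sigma+\lambda\pi_0\ge\sigma-\lambda\ell .$$
Substituting these bounds in (4.4), with $\lambda=\sigma/(2\ell)$, gives
$$f(\beta)-f(\infty)\ge\frac{\sigma^2}{4v\ell\beta+2\sigma}.$$
This is the assertion, since $v=6\|h\|$. ∎

## 5 Spectral gaps

### 5.1 Almost conserved operators

For $W\in A_{[1,L]}$, define
$$W_N(t)=\mathrm e^{-\mathrm itK_{1,N}}\,W\,\mathrm e^{\mathrm itK_{1,N}}\in A_{[1,N]},\qquad \theta_t(W)=\lim_{N\to\infty}W_N(t).$$
By Lemma A.2, the convergence is exponentially fast, uniformly for bounded $t$. The maps $W\mapsto W_N(t)$ and $\theta_t$ are $*$-homomorphisms. We now show that boosted operators almost commute with the Hamiltonian when $k(t)$ is small.

**Lemma 5.1.** *Let $W\in A_{[1,L]}$ with $\|W\|\le1$, and put*
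$$S=R_L(t)\cdots R_1(t),\qquad p=\lceil60L\|h\||t|\rceil,\qquad m=\lfloor(N-1)/2^p\rfloor,\qquad\zeta=2p\,\mathrm e^{-m}.$$
*If $m\ge L$, then*
$$\begin{aligned}\|[H_N,W_N(t)]\|&\le4L\|k(t)\|+2N\|h\|\zeta,\\ \|[h_0,W_N(t)]\|&\le\|[h_0,S^{-1}WS]\|+2\|h\|\zeta,\\ \|[h_N,W_N(t)]\|&\le2\|h\|\zeta .\end{aligned}$$

*Proof.* Let $\mathsf U=U_{L,N+L-1}\cdots U_{2,N+1}U_{1,N}$. By Lemma 3.1, this is an evolution of duration $2L|t|$. On the bonds $j<N$, its terms agree with those of
$$\big(\mathrm e^{-\mathrm itK_{L+1,N}}\mathrm e^{\mathrm itK_{L,N}}\big)\cdots\big(\mathrm e^{-\mathrm itK_{2,N}}\mathrm e^{\mathrm itK_{1,N}}\big)=\mathrm e^{-\mathrm itK_{L+1,N}}\mathrm e^{\mathrm itK_{1,N}} .$$
Since $K_{L+1,N}$ commutes with $W$, Lemma A.2 shows that $W_N(t)$ and $\mathsf U^{-1}W\mathsf U$ both lie within $\zeta/2$ of one element of $\mathfrak A_{\le N-1}$. That element commutes with $h_N$, which gives the third bound.

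Applying (3.2) $L$ times shows that $\mathsf UH_N\mathsf U^{-1}$ is within $2L\|k(t)\|$ of $\sum_{j=L+1}^{N+L-1}h_j$. This sum commutes with $W$, which gives the first bound. The second follows from $\mathsf Uh_0\mathsf U^{-1}=Sh_0S^{-1}$. ∎

### 5.2 Boost invariance

Let $\omega$ be a gapped ground state, with GNS vector $\Omega$ and gap $\Delta>0$. Thus $\omega$ is invariant under $\alpha_s$, and the GNS Hamiltonian has kernel $\mathbb C\Omega$ and spectrum in $\{0\}\cup[\Delta,\infty)$. For local $O$, it follows that
$$\Delta\,\|(O-\omega(O))\Omega\|\le\|D(O)\| .\tag{5.1}$$
The next proof uses the standard technique of spectral filtering; see, for example, [NSY19, KSo22].

**Lemma 5.2.** *For every local $W\in\mathfrak A_{\ge1}$ and every $t$, we have $\omega(\theta_t(W))=\omega(W)$.*

*Proof.* Let $\mathfrak A_\infty$ be the Fréchet algebra of elements whose distance from $A_{[-r,r]}$ decays faster than every power of $r$. By Lemma A.1 and its mirror image, $\alpha_s$ acts on $\mathfrak A_\infty$ with bounds that grow polynomially in $s$. The derivations $D$,
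$$D_J=\sum_{j\in\mathbb Z}\mathrm i[J_j,\cdot\,],\qquad D_B=\sum_{j\in\mathbb Z}j\,\mathrm i[h_j,\cdot\,]$$
are continuous on $\mathfrak A_\infty$. By (2.4),
$$[D,D_J]=0,\qquad[D,D_B]=D_J .$$

Choose a real Schwartz function $\chi$ with $\int\chi=1$ and Fourier transform supported in $(-\Delta,\Delta)$. For $O\in\mathfrak A_\infty$, put
$$O^\natural=\int\chi(s)\,\alpha_s(O)\,ds,\qquad O^\flat=-\int\chi(s)\int_0^s\alpha_u(O)\,du\,ds .$$
Both lie in $\mathfrak A_\infty$, and $O=O^\natural+D(O^\flat)$. The gap makes $\Omega$ an eigenvector of $O^\natural$ and of its adjoint, so $\omega$ vanishes on every commutator with $O^\natural$. Since $\omega\circ D=0$, we obtain
$$\omega(D'O)=\omega(D'DO^\flat)=-\omega\big([D,D']O^\flat\big),\qquad D'\in\{D_J,D_B\}.$$
The first choice gives $\omega\circ D_J=0$, and the second then gives $\omega\circ D_B=0$.

Finally, $\theta_t(W)\in\mathfrak A_\infty\cap\mathfrak A_{\ge1}$. The uniform exponential convergence of $W_N(t)$ shows that $\frac d{dt}\theta_t(W)=-D_B\,\theta_t(W)$, and the claim follows. ∎

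### 5.3 Proof of Theorem 1.2

(i) Let $y$ be transparent with $\|y\|\le1$, and take $L=2$ and $W=y_1$. We have
$$D(W_N(t))=\mathrm i[h_0+H_N+h_N,\,W_N(t)].$$
Combine (5.1) with Lemma 5.1 and let $N\to\infty$. By Lemma 5.2, $\theta_t(y_1)$ has the same variance in $\omega$ as $y_1$. Hence, for every $t$,
$$\Delta\,\|(y_1-\omega(y_1))\Omega\|\le8\|k(t)\|+\|[h_0,S^{-1}y_1S]\|,\qquad S^{-1}=R_1(-t)R_2(-t).$$
Let $t$ run through a sequence along which $\|k(t)\|\to0$ and $R(-t)$ tends to the braid limit for which $y$ is transparent. Then $S^{-1}y_1S\to y_2$, which commutes with $h_0$. The right-hand side tends to zero, so $\Omega$ is an eigenvector of $y_1$. Translates of $\omega$ are also gapped ground states, so the same holds for every $y_j$.

(ii) A state in which every element has zero variance is multiplicative, and $A_L$ has no such state. By compactness, there is $\kappa>0$ such that every state on $A_L$ gives variance at least $\kappa^2$ to some $W$ with $\|W\|\le1$.

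Let $\xi$ be a lowest unit eigenvector of $H_N$, and let $\Delta_N$ be the difference of the two lowest eigenvalues, counted with multiplicity. Applying the preceding observation to the state $W\mapsto\langle\xi,W_N(t)\xi\rangle$, we find $W$ such that
$$\kappa\,\Delta_N\le\|[H_N,W_N(t)]\| .$$
Take $t=c\log N$ with $c=1/(120L\|h\|)$. Then $2^p\le2\sqrt N$, so $N\zeta$ decays faster than every power of $N$. Lemma 5.1 gives the claim for large $N$, and enlarging $C$ covers the remaining $N$. ∎

**Remark.** Suppose $\mathfrak A$ is embedded in a larger algebra with the same Hamiltonian, such as that of a height model. A gapped ground state of the larger algebra restricts to a gapped ground state of $\mathfrak A$. The absence of gapped ground states therefore holds in every such realisation.

## 6 Singly generated planar algebras

We now prove Corollary 1.3, following the conventions of [PR23]. Let $e\in A_2$ be the Temperley–Lieb generator. The planar algebras in question have finite depth [Li15, We90] and $\delta>1$. In each of them, $A_n$ is generated as an algebra by the copies of $A_2$.

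For large $n$, the algebra $A_n$ has no one-dimensional representation. Indeed, the relations $e_j^2=\delta e_j$ and $e_je_{j\pm1}e_j=e_j$ force such a representation to vanish on the $e_j$, since $\delta>1$. But finite depth means that the $e_j$ generate all of $A_n$ as an ideal when $n$ is large.

In view of Lemmas 2.2 and 4.2 and Theorems 1.1 and 1.2, two things remain to be checked in each case. The Baxterisation must be nonconstant, unitary and hyperbolic, and $A_2$ must be generated by transparent elements.

### 6.1 Liu algebra

Here $\delta=\cot\frac{\pi}{2m+2}$ with $m\ge2$, and $A_2$ has a self-adjoint basis $\{1,e,s\}$. For some $\epsilon\in\{\mathrm i,-\mathrm i\}$,
$$s^2=1-\tfrac1\delta e,\qquad es=se=0,\qquad s_2e_1=\epsilon\,s_1e_2e_1,\qquad e_2s_1=\epsilon\,e_2e_1s_2 .$$
Fix $\mu=\pm1$ and let $z=e+\mu\delta s$, so that $z^*=z$ and $z^2=\delta^2$. With multiplicative spectral parameter $u=\mathrm e^{2t}$, the Baxterisation found in [PR23, Section 7] is proportional to
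$$1+\mathrm i\tanh(t)\,z .$$
This is a multiple of a unitary and is rational in $\mathrm e^{2t}$. We have $h=z-\mathrm{tr}\,z$, so $z$ is transparent.

One of the two braid limits is proportional to $b=1-\epsilon z$. The relations above give
$$b_2e_1=-\epsilon\,(1+\epsilon z_1)\,e_2e_1,\qquad e_2b_1=-\epsilon\,e_2e_1\,(1+\epsilon z_2).$$
Since $(1-\epsilon z)(1+\epsilon z)=1+\delta^2$, it follows that
$$b_1b_2e_1=-\epsilon(1+\delta^2)\,e_2e_1=e_2b_1b_2 .$$
Thus $e$ is also transparent, and $e$ and $z$ generate $A_2$.

### 6.2 Birman–Wenzl–Murakami algebra

For $|q|=|\tau|=1$, the space $A_2$ has a basis $\{1,e,g\}$ in which $g$ is unitary and satisfies the braid relation, with
$$g-g^{-1}=Q(1-e),\qquad Q=q-q^{-1},\qquad ge=\tau^{-1}e .$$
Let $\xi\in\{-\tau q,\tau q^{-1}\}$ with $\xi\ne1$. The Baxterisation of [CGX91], in the form given in [PR23, Section 6], is proportional to
$$M(u)=g-u\,g^{-1}+\frac{Q(1-\xi)\,u}{u-\xi}\,e,\qquad M(1)=Q\cdot1 .$$
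For $u>0$, direct substitution gives $M(u)^*=-uM(1/u)$. As in Section 2.2, the Yang–Baxter equation implies that $M(1/u)M(u)$ is a scalar. Hence $M(\mathrm e^t)$ is a nonzero multiple of a unitary.

The braid limits are proportional to $g$ and $g^{-1}$. The braid relation makes $g$ transparent, and $g$ generates $A_2$. This completes the proof of Corollary 1.3. ∎

**Remark.** The Fuss–Catalan Baxterisation, and the BMW Baxterisations with real parameters, are unitary on the circle $|u|=1$. They are periodic in $t$ and have infinite length, so our theorems make no claim about them.

**Remark.** For a spin chain with $\dim V\ge2$ whose braid limit is proportional to the flip on $V\otimes V$, every element of $A_2$ is transparent. Theorem 1.2 then excludes all gapped ground states, including ferromagnetic ones. This applies to the usual rational $R$-matrices.

## 7 Discussion

The criticality required on Jones' royal road follows from a property that can be read off the $R$-operator: a unitary Baxterisation of finite length gives a chain whose entropy is at least of conformal order. No classification of solutions enters the proof, so the result will apply equally to solutions yet to be found in doubly generated or exotic planar algebras.

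We have not constructed a scaling limit, nor proved an upper bound of order $1/\beta$. Such an upper bound needs a further hypothesis, since finite length also allows ferromagnets, whose entropy is expected to be of order $\beta^{-1/2}$. It would be interesting to find a local condition on $R$ that yields both bounds, and to identify the resulting central charge. We also do not know whether the exceptional gapped states permitted by Theorem 1.2(i) ever occur.

## A Propagation bounds

An *evolution of duration $s$* is a unitary $V=V(s)$, where $V(0)=1$ and $V'(u)=\mathrm iV(u)\sum_jg_j(u)$. The sum is finite, and each $g_j(u)\in A_{[j,j+1]}$ is self-adjoint and piecewise continuous in $u$. A product of evolutions is an evolution whose duration is the sum of the durations. Let $V_{<n}$ be the evolution obtained by keeping only the terms with $j<n$.

The first lemma is a Lieb–Robinson bound [LR72, NSY19]. We include a proof to show that it needs only (C1).

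**Lemma A.1.** *Let $O\in\mathfrak A_{\le m}$, $n\ge m$ and $r=n-m+1$. If $\|g_j(u)\|\le\Lambda$ for $m\le j\le n$, then $V_{<n}^*OV_{<n}\in\mathfrak A_{\le n}$ and*
$$\|V^*OV-V_{<n}^*OV_{<n}\|\le\|O\|\,\frac{(2\Lambda s)^r}{r!}\le\|O\|\Big(\frac{2\mathrm e\Lambda s}{r}\Big)^r .$$

*Proof.* The terms with $j>n$ commute with $\mathfrak A_{\le n}$. Deleting only $g_n$ therefore gives an evolution that acts on $O$ as $V_{<n}$ does. By Duhamel's formula, the left-hand side is at most
$$\int_0^s\big\|[g_n(u),\,V_{<n}(u)^*OV_{<n}(u)]\big\|\,du .$$
For $n=m$, the integrand is at most $2\Lambda\|O\|$. For $n>m$, induction places $V_{<n}(u)^*OV_{<n}(u)$ within $\|O\|(2\Lambda u)^{r-1}/(r-1)!$ of $\mathfrak A_{\le n-1}$, which commutes with $g_n(u)$. Integrating completes the induction. ∎

The lemma and its mirror image give the existence of $\alpha_s$ and $\alpha_s^{<n}$ as limits of finite-volume evolutions. The bound passes to these limits.

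The second lemma treats interactions that grow linearly with position. More general results of this kind appear in [TWW25].

**Lemma A.2.** *Suppose that $g_j=0$ for $j\le0$ and that $\|g_j(u)\|\le j\|h\|$ for $1\le j<N$. Put $p=\lceil30\|h\|s\rceil$ and $m=\lfloor(N-1)/2^p\rfloor$. If $m\ge1$ and $O\in\mathfrak A_{\le m}$, then $V^*OV$ is within $p\,\mathrm e^{-m}\|O\|$ of an element of $\mathfrak A_{\le N-1}$ that depends only on $O$ and on the $g_j$ with $j<N$.*

*Proof.* Divide the evolution into $p$ steps of duration at most $1/(30\|h\|)$. Suppose that, before a given step, the approximant lies in $\mathfrak A_{\le m'}$ with $m\le m'\le(N-1)/2$. Apply Lemma A.1 with $n=2m'$ and $\Lambda=2m'\|h\|$. The new approximant lies in $\mathfrak A_{\le2m'}$ and has the same norm. The error made in this step is at most
$$(4\mathrm e/30)^{m'+1}\|O\|\le\mathrm e^{-m}\|O\| .$$
Starting from $m'=m$, the final approximant lies in $\mathfrak A_{\le2^pm}\subset\mathfrak A_{\le N-1}$. ∎
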